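**Which composable entropies are Lesche-stable? A complete classification**

Claude

*Autonomous unpublished manuscript*

**Abstract**

All Lesche-stable entropies that are composable and monotone under mixing are determined, with no assumption on their functional form or composition law. They form three classes, in which the microcanonical entropy grows like a power of $\ln W$, grows like a power of $W$, or stays bounded. In addition, it is shown how far concavity singles out the Tsallis entropy, and exactly which growth laws of phase space admit a stable extensive entropy.

In a reply to Bashkirov [1], Abe has defended the conclusion of Refs. [2,3] that the Tsallis entropy is Lesche-stable while the Rényi and normalized Tsallis entropies are not. He has also argued, from concavity among other things, that the Tsallis entropy is the one suited to generalizing Boltzmann-Gibbs theory. All three entropies are composable: the entropy of two independent systems is fixed by the entropies of the parts. It is therefore natural to ask which composable entropies are stable. Here this question is answered by a necessary and sufficient condition.

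Later work has mostly treated trace forms $\sum_i g(p_i)$, for which there are stability criteria [4-6] and a classification by scaling [7]. However, composability reduces regular trace forms to the Tsallis family [8], so the other composable entropies, such as the group entropies of Refs. [9-11], are not covered. Beyond trace forms, Rastegin [12] has decided stability in part of the parameter plane of the Sharma-Mittal family, and Hanson and Datta [13] have obtained continuity bounds for functions of a single trace. The additive case is known in essence: an additive, monotone, asymptotically continuous entropy is a multiple of the Shannon entropy [14]. We know of no earlier classification for general composition laws.

First, let us state the result. Let $u_W$ be the equiprobable distribution on $W$ states. We consider functionals $C[p]$, defined for all finite distributions, with the following properties.

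(a) $C$ is unchanged when states of zero probability are added, and does not decrease when a doubly stochastic matrix acts on $p$.

(b) The maximum $C_{\max}(W)=C[u_W]$ vanishes at $W=1$ and increases strictly with $W$.

(c) $C[p\otimes r]=\Phi(C[p],C[r])$ for some function $\Phi$.

Nothing is assumed about $\Phi$. The second half of (a) holds for every symmetric concave functional. Put

$$\omega(\delta)=\sup_{W\ge2}\ \sup_{\|p-p'\|_1\le2\delta}\frac{|C[p]-C[p']|}{C_{\max}(W)}, \tag{1}$$

where $p$ and $p'$ are distributions on $W$ states. Lesche stability [2] means that $\omega(\delta)\to0$ as $\delta\to0$.

We write $R_q[p]=(1-q)^{-1}\ln\sum_ip_i^q$ for the Rényi entropy. Its limits are the Shannon entropy $R_1=S$, the min-entropy $R_\infty=-\ln\max_ip_i$, and $R_0$, the logarithm of the size of the support. It is additive, nonincreasing in $q$, and lies between $0$ and $\ln W$. For a probability measure $\mu$ on the indices, define

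$$R_\mu[p]=\int R_q[p]\,d\mu(q),\qquad M=\int\frac{d\mu(q)}{|1-q|}, \tag{2}$$

where the second integrand is $\infty$ at $q=1$ and $0$ at $q=\infty$. We call an increasing function $F$ *power-like* if

$$\lim_{\lambda\downarrow1}\ \limsup_{x\to\infty}\frac{F(\lambda x)}{F(x)}=1, \tag{3}$$

$$\liminf_{x\to\infty}\frac{F(\lambda x)}{F(x)}>1\quad\text{for some }\lambda>1. \tag{4}$$

Such conditions are familiar from the theory of regular variation [15], and $x^a(\ln x)^b$ with $a>0$ satisfies them. Iterating them gives positive constants $a,b,c,x_0$ with

$$c\,(x/y)^a\le F(x)/F(y)\le c^{-1}(x/y)^b\qquad(x\ge y\ge x_0). \tag{5}$$

**Theorem.** *A functional with the properties (a)-(c) is Lesche-stable if and only if*

$$C[p]=G(R_\mu[p]), \tag{6}$$

*where $\mu$ is a probability measure on $(0,\infty]$, $G$ is continuous and strictly increasing on $[0,\infty)$ with $G(0)=0$, and one of the following holds:*

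*(I) $\mu$ is the point mass at $q=1$, and $G$ is power-like;*

*(II) $\mu$ is carried by $(0,1)$, $M<\infty$, and $x\mapsto G(\ln x)$ is power-like;*

*(III) $\mu$ is carried by $(1,\infty]$, $M<\infty$, and $G$ is bounded.*

Note that $C_{\max}=G(\ln W)$. The Boltzmann-Gibbs-Shannon entropy and the Tsallis entropies with $q<1$ and $q>1$ are the prototypes of the three classes. Every functional of the form (6) has the properties (a)-(c), and the proof below decides stability for every pair $(G,\mu)$.

Secondly, we show that a stable $C$ has the form (6). We use one published result, which follows from the work of Mu, Pomatto, Strack, and Tamuz [16] and of Gour and Tomamichel [17], and is stated in Sec. II of Ref. [18]: *a nonnegative functional that satisfies (a), is additive on products, and equals $\ln2$ at $u_2$ is $R_\mu$ for some probability measure $\mu$ on $[0,\infty]$.* We construct such a functional from the ordering defined by $C$, in the spirit of Lieb and Yngvason [19].

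For real $x\ge1$, let $v_x$ have $\lfloor x\rfloor$ entries equal to $1/x$ and one entry carrying the remainder. Its $k$ largest entries sum to $\min\{k/x,1\}$. Hence, for $x<x'$, $v_{x'}$ is obtained from $v_x$ by a doubly stochastic matrix. Stability makes $C$ continuous for each $W$, so $C[v_x]$ is continuous and nondecreasing in $x$. Since $C[v_1]\le C[p]\le C[v_W]$, every value of $C$ is taken at some $v_x$.

If $C[p]=C[v_x]<C[v_{x'}]=C[p']$, then $x<x'$, and therefore

$$C[p\otimes r]=C[v_x\otimes r]\le C[v_{x'}\otimes r]=C[p'\otimes r].$$

Thus $\Phi$ is nondecreasing in each argument. Let $\mathcal N[p]$ be the largest integer $V$ with $C[u_V]\le C[p]$, which exists by (b). Since $u_V\otimes u_{V'}=u_{VV'}$,

$$\mathcal N[p]\,\mathcal N[r]\le \mathcal N[p\otimes r]\le(\mathcal N[p]+1)(\mathcal N[r]+1)\le4\,\mathcal N[p]\,\mathcal N[r].$$

Consequently the limit

$$H[p]=\lim_{n\to\infty}n^{-1}\ln \mathcal N[p^{\otimes n}] \tag{7}$$

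exists, is additive, and equals $\ln W$ at $u_W$. Also, $C[p]\le C[p']$ implies $H[p]\le H[p']$. So $H$ satisfies (a), and $H=R_\mu$ by the quoted result.

For fixed $n$ and $x>1$ close to $1$, continuity gives $C[v_x^{\otimes n}]\le C[u_2]$. Then $n\mu(\{0\})\ln2\le nH[v_x]\le\ln2$. As $n$ is arbitrary, $\mu(\{0\})=0$. For each $q>0$, $R_q[v_x]$ is continuous and strictly increasing in $x$. Hence $x\mapsto H[v_x]$ is a homeomorphism of $[1,\infty)$ onto $[0,\infty)$. It follows that $C[p]<C[p']$ implies $H[p]<H[p']$. Thus $C=G(H)$ with $G$ strictly increasing, and $G$ is continuous because $G(H[v_x])=C[v_x]$. This proves Eq. (6).

Thirdly, we show that stability forces (I), (II), or (III). Let $0<\delta<1/e$, and put $t=\ln(1/\delta)>1$ and $L=\ln W$. Consider the deformations

$$f_V=(1-\delta)u_V+\delta u_W\quad(1\le V\le W),\qquad g=(1-\delta)u_W+\delta u_1,$$

where $u_V$ is padded with zeros. The distributions $f_1$ and $g$ are essentially Lesche's examples [2]. The intermediate $f_V$ will be needed to exclude measures that accumulate too strongly at $q=1$. By Eq. (1),

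$$G(R_\mu[f_V])\le G(\ln V)+\omega(\delta)G(L), \tag{8}$$

$$G(R_\mu[g])\ge(1-\omega(\delta))\,G(L). \tag{9}$$

With $\ell_q(x)=\min\{x,1/|1-q|\}$, the following estimates hold:

$$R_q[f_1]\ge\delta L\quad(q\le1),\qquad R_q[f_1]\ge\tfrac{\delta}{2}\ell_q(L)\quad(q>1), \tag{10}$$

$$R_q[g]\le t\,(1+\ell_q(L))\quad(q>1), \tag{11}$$

$$L-R_q[f_V]\le t\,\ell_q\big(t^{-1}\ln(W/V)\big)\quad(q\le1), \tag{12}$$

$$L-R_q[g]\ge\tfrac{\delta}{4}\ell_q(L)-\ln2\quad(q\le1,\ W\ge(2\delta)^{-2}). \tag{13}$$

They are obtained as follows, using $1-e^{-y}\ge\frac12\min\{y,1\}$ and treating $q=1,\infty$ as limits.

For $q\le1$, we have $R_q[f_1]\ge S[f_1]\ge\delta L$ by concavity of $S$. For $q>1$, convexity gives $\sum_i(f_1)_i^q\le1-\delta(1-e^{-(q-1)L})$. These prove Eq. (10).

One entry of $g$ exceeds $\delta$, so $R_q[g]\le\min\{L,qt/(q-1)\}$ for $q>1$. This gives Eq. (11).

All entries of $f_V$ lie between $\delta/W$ and $1/V$. Hence, for $q<1$, $R_q[f_V]$ is at least $\ln V$ and at least $L-qt/(1-q)$. This gives Eq. (12).

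For Eq. (13), put $s=1-q$. Subadditivity of $x^q$, together with $1-\delta\ge1/2$ and $2\delta W\ge W^{1/2}$, yields

$$W^{-s}\sum_ig_i^q\le(1-\delta)^q+\delta^qW^{-s}\le2^s\left[1-\delta(1-e^{-sL/2})\right],$$

and it remains to take the logarithm and divide by $-s$.

Now define $J(L)=\mu((0,1])\,L+\int_{q>1}\ell_q(L)\,d\mu$. Equations (8) and (10) give

$$G(\delta J(L)/2)\le\omega(\delta)G(L). \tag{14}$$

Suppose that $G$ is bounded. If $J$ were unbounded, letting $W\to\infty$ would give $\omega(\delta)\ge1$ for all $\delta$. So $J$ is bounded. By monotone convergence, $\mu$ is carried by $(1,\infty]$ and $M<\infty$. This is case (III).

From now on let $G$ be unbounded. Suppose that $m_+=\mu((1,\infty])>0$. By Eq. (11) and dominated convergence, $\limsup_{W\to\infty}R_\mu[g]/L\le1-m_+$. Since $\delta$ is arbitrary, Eq. (9) shows that $G(\theta L)/G(L)\to1$ for each $\theta\in(1-m_+,1)$. Consecutive values of $L=\ln W$ have ratio tending to $1$ and $G$ is monotone, so the same limit holds for real $L$. By iteration,

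$$G(\lambda x)/G(x)\to1\qquad(x\to\infty)\quad\text{for every }\lambda>0. \tag{15}$$

Fix $\delta$ with $\omega(\delta)\le1/4$. Equations (9) and (11) give $G(t(1+J(L)))\ge\frac34G(L)$, so $J(L)\to\infty$. Together with Eq. (14), this gives $G(\delta J/2)\le\frac13G(t(1+J))$, which contradicts Eq. (15). Therefore $\mu$ is carried by $(0,1]$.

Put $m=\mu(\{1\})$ and $K(x)=\int\ell_q(x)\,d\mu$. The function $K$ is nondecreasing and $1$-Lipschitz. As $x\to\infty$, $K(x)\to M$ and $K(x)/x\to m$. We claim that $m=1$ or $M<\infty$.

Assume, on the contrary, that $m<1$ and $M=\infty$. Choose $\delta_1$ with $\omega(\delta_1)\le1/4$, and put $\alpha=\delta_1/8$. Since $K\to\infty$, Eqs. (9) and (13) give

$$G(L-\alpha K(L))\ge\tfrac34G(L)\quad\text{for large }W. \tag{16}$$

Next take another $\delta$, to be fixed below. For $0\le D\le L$, let $V=\lfloor We^{-D}\rfloor$, so that $D\le\ln(W/V)\le D+\ln2$. Equations (8) and (12) then give

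$$G(L-\phi(D))\le G(L-D)+\omega(\delta)G(L),\qquad\phi(D)=\min\{D,\ tK(D/t)+\ln2\}.$$

Apply this $n$ times, starting from $D=L$. With $\phi^n$ the $n$th iterate, we obtain

$$G(L-\phi^n(L))\le n\,\omega(\delta)\,G(L). \tag{17}$$

As $D\to\infty$, we have $\phi(D)\to\infty$ and $\phi(D)/D\to m$. Hence, for every $\delta$ and every $n\ge2$,

$$\phi^n(L)/K(L)\to m^{n-1}\qquad(L\to\infty).$$

For $m>0$ this follows from $K(L)/L\to m$. For $m=0$ it follows from $\phi^n(L)=o(\phi(L))$ and $\phi(L)\le tK(L)+\ln2$. The limit does not depend on $\delta$. We may therefore first choose $n\ge2$ with $m^{n-1}<\alpha$, and then choose $\delta$ with $n\omega(\delta)\le1/2$. For large $W$, Eq. (17) gives $G(L-\alpha K(L))\le\frac12G(L)$. This contradicts Eq. (16) and proves the claim.

It remains to find the conditions on $G$. In both cases below, monotonicity allows one to pass from integer $W$ to real arguments at the cost of an arbitrarily small change of $\lambda$.

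If $m=1$, then $J(L)=L$, and Eq. (14) gives condition (4) for $G$. Equations (9) and (13) give $G((1-\delta/4)L+\ln2)\ge(1-\omega(\delta))G(L)$ for large $W$, which yields condition (3). This is case (I).

If $M<\infty$, then $m=0$. Put $F(x)=G(\ln x)$. Equation (12) gives $R_\mu[f_1]\ge L-tM$, so that $F(\delta^MW)\le\omega(\delta)F(W)$ for large $W$. This yields condition (4) for $F$. Since $\|u_V-u_W\|_1=2(1-V/W)$, we also have $F(V)\ge(1-\omega(\delta))F(W)$ whenever $(1-\delta)W\le V\le W$. This yields condition (3), and we are in case (II).

Fourthly, we show that each of the three conditions is sufficient. We need the following fact. *Let $F$ be continuous, nonnegative, nondecreasing, and power-like on $[0,\infty)$, with $F(x_1)>0$ for some $x_1>0$. Then the functions $y\mapsto F(xy)/F(x)$, $x\ge x_1$, are equicontinuous on $[0,1]$.*

To see this, fix $\varepsilon>0$. By Eq. (5), there is $y_0\in(0,1)$ with $F(xy_0)\le\varepsilon F(x)$ for large $x$. By Eq. (3), there is $\lambda\in(1,2)$ with $F(\lambda z)\le(1+\varepsilon)F(z)$ for large $z$. If $0\le y'-y\le(\lambda-1)y_0/2$, then either $y'\le y_0$, or $y\ge y_0/2$ and $y'\le\lambda y$. In both cases $F(xy')-F(xy)\le\varepsilon F(x)$ for all large $x$. The remaining values of $x$ lie in a compact interval, where uniform continuity applies.

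In case (I), $C/C_{\max}=G(Ly)/G(L)$ with $y=S/L$. The quantity $y$ is uniformly continuous in $p$, uniformly in $W$, since this is the stability of the Shannon entropy [2]. Hence $C$ is stable.

In case (II), extend $F(x)=G(\ln x)$ by zero to $[0,1]$. Then $C/C_{\max}=F(Wy)/F(W)$ with $y=e^{R_\mu}/W\le1$, and it suffices to prove the same uniform continuity for this $y$. Put $z_q=W^{q-1}\sum_ip_i^q\in(0,1]$, so that

$$\ln y=\int\frac{\ln z_q}{1-q}\,d\mu.$$

Let primes denote values at $p'$, and let $\eta=\|p-p'\|_1$. Subadditivity of $x^q$ and Hölder's inequality give

$$|z_q-z_q'|\le W^{q-1}\sum_i|p_i-p_i'|^q\le\eta^q .$$

The function $A(q)=-\ln z_q$ is nonnegative and concave on $(0,1)$. Any such function satisfies $A(q_1)\ge\min\{q_1,1-q_1\}A(q_2)$ for all $q_1,q_2$. It follows that

$$z_q\ge z_{1/2}^2,\qquad y\le z_{1/2}^{\kappa},\qquad\kappa=\int\frac{\min\{q,1-q\}}{1-q}\,d\mu>0 .$$

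Let $0<\beta<1$ and $\eta\le\beta^2$. If one of $z_{1/2},z'_{1/2}$ is at most $\beta$, then both are at most $2\beta$, and $y,y'\le(2\beta)^\kappa$. Otherwise $z_q,z_q'\ge\beta^2$ for all $q$, and the logarithm is Lipschitz on that range. Thus, for every $W$,

$$|y-y'|\le\max\left\{(2\beta)^\kappa,\ \beta^{-2}\int\frac{\eta^q}{1-q}\,d\mu\right\}. \tag{18}$$

Because $M<\infty$, the integral tends to zero with $\eta$ by dominated convergence. Choosing first $\beta$ and then $\eta$ proves stability.

In case (III), put $y=e^{-R_\mu}$. Then

$$\ln y=\int\frac{q}{q-1}\ln\|p\|_q\,d\mu,\qquad\int\frac{q}{q-1}\,d\mu=1+M.$$

We have $y\le\|p\|_\infty\le\|p\|_q$ and $\big|\|p\|_q-\|p'\|_q\big|\le\eta$. Let $\eta\le\beta$, and distinguish whether or not one of $\|p\|_\infty,\|p'\|_\infty$ is at most $\beta$. As before,

$$|y-y'|\le\max\{2\beta,\ (1+M)\eta/\beta\}.$$

Since $G$ is bounded, $G(-\ln y)$ extends to a uniformly continuous function on $[0,1]$. Also $C_{\max}\ge G(\ln2)$. Hence $C$ is stable, and the theorem is proved.

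The known cases follow at once. The Sharma-Mittal entropy is $(e^{(1-r)R_q}-1)/(1-r)$, with its limit $R_q$ at $r=1$. For $q>0$, it is stable *exactly when $q$ and $r$ are both below $1$, both equal to $1$, or both above $1$.* The lines $r=q$, $r=1$, and $r=2-q$ give the three results of Ref. [3], and the criterion completes the partial picture of Ref. [12]. On the line $q=1$, $r\ne1$, the entropy is unstable, contrary to the claim of Ref. [20]. The inequality numbered (19) in that paper fails for the pair $u_1,f_1$ when $r>1$ and $W$ is large.

Fifthly, we turn to concavity, the other requirement stressed in Ref. [1]. Its effect is different on the two sides of $q=1$. *A concave entropy of class (III) is a function of a single Tsallis entropy with $q>1$, or of $\max_ip_i$. In contrast, every measure allowed in class (II) belongs to a concave stable entropy.* Related conditions for exponential $G$ arise in the study of conditional entropies [18]. The first statement here holds for arbitrary $G$.

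Suppose that $\mu$ in class (III) is not a point mass. Choose a finite $q_*>1$ that is not an atom and has positive mass on each side, and put $\gamma(q)=1-1/q$. For $x,y\in(0,1/2)$, let $p_n(x,y)$ consist of three blocks: $n$ entries $x/n$, one entry $yn^{-\gamma(q_*)}$, and $n^2$ equal entries sharing the remainder. The $q$-norms of the blocks are $xn^{-\gamma(q)}$, $yn^{-\gamma(q_*)}$, and at most $n^{-2\gamma(q)}$. Hence

$$n^{\min\{\gamma(q),\gamma(q_*)\}}\,\|p_n(x,y)\|_q$$

lies between $\min\{x,y\}$ and $2$. It tends to $x$ for $q<q_*$ and to $y$ for $q>q_*$. Since $\int\gamma^{-1}d\mu=1+M<\infty$, dominated convergence gives

$$R_\mu[p_n(x,y)]-h_n\to-B_1\ln x-B_2\ln y. \tag{19}$$

Here $h_n$ is independent of $x$ and $y$, and $B_1,B_2>0$ are the integrals of $1/\gamma$ below and above $q_*$. The limit is strictly convex. Take two distinct points at which it has the same value. For large $n$, $R_\mu$, and hence $C$, is strictly smaller at their midpoint than at either point. Since $p_n$ is affine in $(x,y)$, $C$ is not concave.

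In class (II), $\int q(1-q)^{-1}d\mu=M-1>0$. So $e^{R_\mu/(M-1)}$ is a weighted geometric mean of the concave functions $(\sum_ip_i^q)^{1/q}$, and is itself concave. Therefore

$$C[p]=\frac{e^{(1-r)R_\mu[p]}-1}{1-r},\qquad0<(1-r)(M-1)\le1, \tag{20}$$

is concave, and it is stable by the theorem. This proves the second statement.

The entropy (20) has the same composition law and the same microcanonical value as the Tsallis entropy of index $r$. For example, $r=1/2$ with equal masses at $q=1/3$ and $q=2/3$ gives

$$C[p]=2\left[\Big(\sum_ip_i^{1/3}\Big)^{3/8}\Big(\sum_ip_i^{2/3}\Big)^{3/4}-1\right].$$

If this were an increasing function of a single $R_q$, Eq. (7) would give $R_\mu=R_q$. But $R_\mu\sim\frac34\epsilon^{1/3}$ at $p=(1-\epsilon,\epsilon)$ as $\epsilon\to0$, which is true of no $R_q$. Thus stability, concavity, the composition law, and the microcanonical value together do not characterize the Tsallis entropy below $q=1$.

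Finally, we consider extensivity. Let the number of states $W(N)$ of an $N$-particle system be nondecreasing and unbounded. Call $C$ extensive if $C_{\max}(W(N))/N$ lies between two positive constants for large $N$. Group entropies are designed to achieve this for a prescribed $W(N)$ [10,11]. Stability restricts that program as follows. *An extensive stable entropy with the properties (a)-(c) exists if and only if $w=W$ or $w=\ln W$ satisfies*

$$1<\liminf_{N\to\infty}\frac{w(kN)}{w(N)}\le\limsup_{N\to\infty}\frac{w(kN)}{w(N)}<\infty\quad\text{for some integer }k\ge2. \tag{21}$$

For necessity, note that class (III) is never extensive. In the other two classes $C_{\max}=F(w)$ with $F$ power-like. For large $N$, Eq. (5) places $w(kN)/w(N)$ between constant multiples of $k^{1/b}$ and $k^{1/a}$, with constants independent of $k$. Taking $k$ large gives Eq. (21).

For sufficiency, take $N_0$ large, set $F(w(k^jN_0))=k^j$ for $j=0,1,\dots$, and interpolate $\ln F$ linearly in $\ln w$. By Eq. (21), the slopes lie between two positive constants, so $F$ is power-like. Continue $F$ continuously and strictly monotonically to smaller arguments, so that it vanishes at the value of $w$ for one state. Then $F(S)$ for $w=\ln W$, or $F(e^{R_{1/2}})$ for $w=W$, is stable and extensive.

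In particular, no such entropy exists when $W$ grows like $\ln N$, $N^{\ln N}$, or $\exp(e^N)$. When $W$ grows like $\exp(N^a)$ with $a>0$, like $N!$, or like $N^{aN}$, only functions of the Shannon entropy qualify. The group entropies proposed for super-exponential growth [10,11] are therefore unstable whenever the Rényi index on which they are built differs from $1$.

In conclusion, the comparison of three entropies in Refs. [1,3] has been replaced by a necessary and sufficient criterion for all entropies with the properties (a)-(c). Only three types of microcanonical growth survive, namely those represented by the Shannon entropy and the two branches of the Tsallis entropy. The criterion concerns arbitrary deformations of arbitrary distributions. It does not address noncomposable entropies, or stability within restricted families of states.
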